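\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exmp}[thm]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Mg}{\overline{\mathcal M}_g}
\newcommand{\res}[1]{\langle #1\rangle}

\title{Effectivity of hypersurface divisors on the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tseng attached a virtual divisor on $\Mg$ to every divisorial condition on the degree $m$ hypersurfaces containing a curve in $\mb P^r$ with Brill--Noether number zero. We show that the condition can be chosen to give an actual divisor in every case with $m=2$ and, for each $r$, in all but finitely many cases. For $m=2$ we also bound all the boundary coefficients. Each of Tseng's candidate counterexamples to the Slope Conjecture is therefore realized, and we sharpen his lower bound $6+\frac8{g+1}$ to the optimal $6+\frac{11}{g+1}$. The main step is the GIT semistability of low degree Hilbert points of general Brill--Noether curves.
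\end{abstract}

\section{Introduction}
The Slope Conjecture of Harris and Morrison \cite{HM} predicted that effective divisors on $\Mg$ have slope at least $6+\frac{12}{g+1}$. Geometric counterexamples were found in \cite{FP,F,Kh,FR}. Bakker and Grushevsky \cite{BG} have recently shown that the infimum of all slopes has order $(\log g)^{-2}$. Their upper bound comes from volume estimates in large genus, and does not describe the divisors geometrically.

A large supply of geometric candidates was given by Tseng \cite{T}, extending Farkas and Rim\'anyi \cite{FR}. For $g=(r+1)s$, he imposes a divisorial condition on the degree $m$ hypersurfaces containing a curve of genus $g$ and degree $r(s+1)$ in $\mb P^r$. His main theorem says that the resulting slope exceeds $6+\frac8{g+1}$, and is below $6+\frac{12}{g+1}$ exactly when $m=2$ and $\frac{r^2+1}{3r-1}<s\le\frac r2$. However, the divisors are virtual: the condition might hold for every curve. Also, the slope is computed from the coefficients of $\lambda$ and $\delta_0$ alone.

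We improve this theorem in three ways (see Theorem \ref{main}).
\begin{enumerate}
\item We obtain actual divisors in the whole range for quadrics and, for each $r$, for all but finitely many pairs $(m,s)$.
\item For quadrics, we show that the other boundary coefficients do not affect the slope.
\item We replace the constant $8$ by the optimal constant $11$.
\end{enumerate}

\subsection{Statement of results}
\subsubsection{Definition of slope}
We work over $\mb C$. For a class $E=a\lambda-\sum_{j=0}^{\lfloor g/2\rfloor}b_j\delta_j$ with $a,b_j>0$, put $s(E)=a/\min_jb_j$ and $s_0(E)=a/b_0$.

\subsubsection{Definition of the divisors}
Fix $r\ge3$ and $s\ge1$, and set
\[
n=r+1,\qquad g=ns,\qquad d=r(s+1),\qquad f_m=md-g+1 .
\]
Call $(m,r,s)$ \emph{admissible} if $m\ge2$ and $\binom{r+m}m\ge f_m$, and let $m_0=m_0(r,s)$ be the least admissible $m$. Then $m_0=2$ if and only if $s\le r/2$.

A general curve $C$ of genus $g$ has finitely many $\mathfrak g^r_d$'s. Each is a complete series $|L|$ with $h^0(L^m)=f_m$ for $m\ge2$, and gives a map
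\begin{equation}\label{hilb}
\on{Sym}^mH^0(L)\longrightarrow H^0(L^m).
\end{equation}
Let $D\subset\on{Hom}(\on{Sym}^m\mb C^n,\mb C^{f_m})$ be a $GL_n\times GL_{f_m}$-invariant divisor. Requiring \eqref{hilb} to lie in $D$ defines a virtual divisor on the space of $\mathfrak g^r_d$'s over irreducible stable curves. Its pushforward to the moduli space is Tseng's $D_{m,r,s}$. We call it \emph{actual} if no $\mathfrak g^r_d$ on a general curve satisfies the condition. It is then an effective divisor, counted with its natural multiplicities, and we take its closure in $\Mg$.

\subsubsection{Main results}
Put $\theta=r(3s-r)-s-1$ and
\begin{align*}
b&=\frac{r(r+1)(s+1)\,\Pi}{6(r+s+1)(g-1)(g-2)},\\
\Pi&=(r^3-7r-6)s^3-(r^3-3r^2-3r+17)s^2+(9r+15)s-2(r-1).
\end{align*}

\begin{thm}\label{main}
Let $(m,r,s)$ be admissible.
\begin{enumerate}
\item We can choose $D$ so that $D_{m,r,s}$ is actual in each of the following cases:
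\[
\text{(a) } s\le r/2;\qquad \text{(b) } m\ge m_0+27(r+2);\qquad \text{(c) } s\ge\sigma(r),
\]
where $\sigma(r)$ depends only on $r$. This includes every admissible triple with $m=2$ and, for each $r$, all but finitely many admissible $(m,s)$.
\item Whenever $D_{2,r,s}$ is actual,
\[
s(D_{2,r,s})=s_0(D_{2,r,s})=6+\frac{12-\theta/b}{g+1}.
\]
\item This slope is at least $6+\frac{11}{g+1}$, with equality only for $(r,s)=(4,2)$. It is less than $6+\frac{12}{g+1}$ if and only if $2s\le r<3s$.
\end{enumerate}
\end{thm}

The value of $s_0$ and the range $2s\le r<3s$ are Tseng's, rewritten. He also shows $s_0\ge6+\frac{12}{g+1}$ for $m\ge3$, so the constant $11$ is optimal for the entire family.

When \eqref{hilb} is surjective, it defines a point of a Grassmannian, the \emph{$m$-th Hilbert point}. As observed in \cite[Appendix B]{T}, the existence of an actual divisor is a question of semistability under $SL_n$. Most of the paper proves the following.

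\begin{thm}\label{ss}
In cases (a), (b) and (c), the $m$-th Hilbert point of every $\mathfrak g^r_d$ on a general curve of genus $g$ is semistable.
\end{thm}

We expect this for all admissible triples, but have not proved it when $r/2<s<\sigma(r)$ and $m<m_0+27(r+2)$. These remaining triples have $m\ge3$, so none is a candidate counterexample to the Slope Conjecture.

\subsection{Example cases and comparison to literature}
\begin{exmp}
For $s=1$ the curves are canonical, and Theorem \ref{ss} is due to Alper, Fedorchuk and Smyth \cite{AFS}; see also \cite{FJ} for $m=2$. Like them, we use Morrison's idea \cite{MS} of applying Kempf's theorem \cite{K} to a curve with a multiplicity-free group action. Our test curve is a rational nodal curve with a finite cyclic symmetry.
\end{exmp}

\begin{exmp}
If $\binom{r+m}m=f_m$, semistability says that \eqref{hilb} is bijective. This is due to Farkas \cite{F} for $m=2$, where $r=2s$ and he also treats all boundary coefficients, and to Larson \cite{L} in general. For fixed $(r,s)$ and $m\gg0$, semistability follows from Mumford's theory of linear stability \cite{M}.
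\end{exmp}

\begin{exmp}
The counterexamples in Theorem \ref{main} occur in genera
\[
10,\ 12,\ 21,\ 24,\ 27,\ 36,\ 40,\ 44,\ 48,\ 55,\ 60,\ 65,\ 70,\ 75,\ \ldots
\]
Apart from Farkas's series $g=s(2s+1)$, the only ones we know to have been realized before are $g=12$ and $g=24$, by computer \cite{FR}. In genus $27$ we get an actual divisor of slope $\frac{24625}{3832}<6+\frac{12}{28}$. By \cite{BG}, these divisors do not have minimal slope when $g$ is large.
\end{exmp}

\section{Semistability of Hilbert points}
\subsection{Preliminaries}
Let $\on{Sym}^mV\to W$ be a surjection with $\dim V=n$ and $\dim W=f_m$. A \emph{weighted basis} is a basis $x_0,\dots,x_r$ of $V$ with integer weights $w_0,\dots,w_r$. Write $\bar w$ for their mean, and $w(m)$ for the least total weight of a set of monomials mapping to a basis of $W$. By the Hilbert--Mumford criterion, the surjection is semistable if and only if every weighted basis satisfies
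\begin{equation}\label{HMc}
w(m)\le mf_m\bar w .
\end{equation}

We use the Brill--Noether and Gieseker--Petri theorems freely. A unique component of the space of $\mathfrak g^r_d$'s dominates $\mc M_g$ \cite{EHm}. As semistability is open, it can be checked on any one curve with a linear series that deforms into this component. In cases (b) and (c) we also use Larson's theorem \cite{L} that \eqref{hilb} is surjective on a general curve for admissible $m$.

\subsection{Quadrics}
Assume $2s\le r$. We prove Theorem \ref{ss} for $m=2$. Let $\res i\in\{0,\dots,r\}$ be the residue of $i$ modulo $n$, and put
\[
e_i(l)=lr+\res{i+l},\qquad \kappa(v,q)=\frac{q^{v-n}-1}{1-q^v}\quad(1\le v\le n).
\]
For $0\le i\le r$ and $1\le l\le s$, the difference $e_i(l)-e_i(l-1)$ is $0$ if $i=n-l$, and is $n$ otherwise.

\subsubsection{A curve with a cyclic symmetry}
Fix algebraically independent $q_1,\dots,q_s\in\mb C$, and a small $\epsilon>0$ transcendental over them. Form a curve $X$ with $g$ nodes from $\mb P^1$ by identifying $t$ with $q_lt$ whenever $(\epsilon^lt)^n=1$, for $1\le l\le s$. Nonzero constants $c_1,\dots,c_s$ define a line bundle $L$ of degree $d$ on $X$. Its sections are the polynomials $P$ of degree at most $d$ with $P(q_lt)=c_lP(t)$ at these points. We look for sections
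\[
x_i=t^i\prod_{l=1}^s\bigl(1+\kappa_{il}(\epsilon^lt)^n\bigr)\quad(0\le i\le r),\qquad\text{with }\kappa_{n-l,l}=0 .
\]
These have degree at most $d=ns+r-s$. Let $V$ be their span.

\begin{lem}\label{curve}
There are $c_l,\kappa_{il}$, holomorphic in $\epsilon$ near $0$, for which all $x_i$ are sections of $L$ and
\[
c_l(0)=q_l^{lr},\qquad\kappa_{il}(0)=\kappa(\res{i+l-1}+1,q_l).
\]
The triple $(X,L,V)$ deforms to a $\mathfrak g^r_d$ on a general smooth curve.
\end{lem}
\begin{proof}
We must solve the $ns$ equations
\[
q_l^i\prod_{k=1}^s\frac{1+\kappa_{ik}q_l^n\epsilon^{n(k-l)}}{1+\kappa_{ik}\epsilon^{n(k-l)}}=c_l
\]
in $ns$ unknowns. The proposed values $\kappa_{ik}(0)$ with $i+k\ne n$ differ from $0$ and $-1$. Near them the equations extend holomorphically to $\epsilon=0$, where they read
\[
q_l^{e_i(l-1)}\,\frac{1+\kappa_{il}q_l^n}{1+\kappa_{il}}=c_l .
\]
The proposed values solve these. The equation with $i=n-l$ determines $c_l$, and each other equation has nonzero derivative in its own $\kappa_{il}$. So the implicit function theorem applies.

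Consider the $n$-dimensional spaces of polynomials of degree at most $d$ on which each of the $g$ identified pairs imposes at most one condition. They form a closed subset of a Grassmannian. If all $q_l=1$, the pairs become distinct double points and this subset is finite \cite{EHc}. Hence it is finite for our algebraically independent parameters. As $V$ has no base point at a node, $(L,V)$ is an isolated point of $G^r_d(X)$. Over a versal deformation of $X$, every component of the relative $G^r_d$ has at least the dimension of the base, since the Brill--Noether number is zero. A component through $(L,V)$ therefore dominates the base.
\end{proof}

Since $2d>2g-2$, we have $H^1(X,L^2)=0$ and $h^0(X,L^2)=f_2=n(s+2)-(2s+1)$. The \emph{class} of a monomial $x_ix_j$ is $\res{i+j}$. Different classes lie in different eigenspaces for $t\mapsto e^{2\pi\sqrt{-1}/n}t$. Call $x_ix_j$ \emph{short} if $i-j\equiv0,\pm1\pmod n$. Each class has two short monomials.

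\begin{prop}\label{bases}
For small $\epsilon$, the following sets are linearly independent in $H^0(X,L^2)$.
\begin{enumerate}
\item Any $s+1$ monomials of class $c$, if $r-2s\le c\le r$.
\item Any $s+2$ monomials of class $c$ that include both short ones, if $0\le c<r-2s$.
\end{enumerate}
Choosing one such set for each class gives a basis of $H^0(X,L^2)$.
\end{prop}

\subsubsection{Proof of Proposition \ref{bases}}
We let $\epsilon\to0$, in the spirit of limit linear series and tropical independence \cite{JP}. For $0\le l\le s+1$,
\[
x_i(\epsilon^{-l}z)=\epsilon^{-e_i(0)-\dots-e_i(l-1)}\bigl(\bar x_{i,l}(z)+O(\epsilon)\bigr).
\]
Here $\bar x_{i,0}=z^i$, and $\bar x_{i,l}$ is the top term of $\bar x_{i,l-1}$ times $1+\kappa_{il}(0)z^n$, with this factor omitted for $l=s+1$. For $\mu=x_ix_j$ of class $c$, put $\bar\mu_l=\bar x_{i,l}\bar x_{j,l}$. Define its \emph{level} at $l\in\{0,\dots,s\}$ by
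\[
\ell_\mu(l)=\frac{e_i(l)+e_j(l)-c}n-2l=\frac{\res{i+l}+\res{j+l}-c-2l}{n}.
\]
Then $\ell_\mu(l-1)-\ell_\mu(l)$ is the exponent of $x_{n-l}$ in $\mu$.

Given real numbers $\phi(0)\le\dots\le\phi(s)$, call $\mu$ \emph{visible} at $l\in\{0,\dots,s+1\}$ if
\[
\ell_\mu(l-1)\ge\phi(l-1)\quad\text{and}\quad\ell_\mu(l)\le\phi(l),
\]
ignoring an undefined condition. These $l$ are the maxima of the concave function $l\mapsto\sum_{k<l}(\ell_\mu(k)-\phi(k))$. Multiply the $l$-th entry of the tuple $(\mu(\epsilon^{-l}z))_l$ by $\epsilon^{\sum_{k<l}(c+2nk+n\phi(k))}$, and then rescale the whole tuple by a suitable power of $\epsilon$. The limit has entry $\bar\mu_l$ where $\mu$ is visible and $0$ elsewhere. So a set of monomials of class $c$ is independent for small $\epsilon$ if, for some $\phi$, the system
\begin{equation}\label{sys}
\sum_{\mu\text{ visible at }l}\gamma_\mu\bar\mu_l=0\qquad(0\le l\le s+1)
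\end{equation}
has only the zero solution.

Fix $0\le k\le s$ and rescale the $x_i$ so that all $\bar x_{i,k}$ are monic. Let $M$ be a set of monomials of class $c$ with a common level at $k$. For $1\le l\le s$, let $M_l\subset M$ consist of those not divisible by any $x_{n-j}$ with $k<j<l$ or $l<j\le k$.

\begin{lem}\label{support}
Let $J$ be obtained from $\{k'+1,\dots,k''\}$, where $0\le k'\le k\le k''\le s$, by deleting at most one element. Suppose $0\neq\gamma\in\mb C^M$ satisfies $\sum_M\gamma_\mu=0$, and $\sum_{M_l}\gamma_\mu\bar\mu_l=0$ for all $l\in J$. Then $\gamma$ has at least $|J|+2$ nonzero entries.
\end{lem}
\begin{proof}
Put $(q,T)=(q_l,z^n)$ if $l>k$, and $(q,T)=(q_l^{-1},z^{-n})$ if $l\le k$. For $\mu=x_ix_j\in M_l$ we have, up to a power of $z$ independent of $\mu$,
\[
\bar\mu_l=a_\mu\bigl(1+\kappa(v_i,q)T\bigr)\bigl(1+\kappa(v_j,q)T\bigr).
\]
Here $v_i=\res{i+l-1}+1$ if $l>k$. If $l\le k$ then $v_i=n-\res{i+l}$, by the identity $\kappa(v,q)^{-1}=\kappa(n-v,q^{-1})$ for $v<n$. The sum $v_i+v_j$ is constant on $M_l$. The coefficient $a_\mu$ is nonzero and involves only the $q_p$ with $k<p<l$ or $l<p\le k$.

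We induct on $|J|$, the empty case being clear. Let $l=\max J$ if this exceeds $k$, and $l=\min J$ otherwise. Suppose $\gamma$ has at most $|J|+1$ nonzero entries. By induction it has exactly that many, and up to scale it is the only solution of the system for $J\setminus\{l\}$ with this support. That system does not involve $q_l$, so we may assume all $\gamma_\mu$ lie in $\mb Q(q_p:p\ne l)$. Each variable divides exactly one monomial of class $c$, so $|M\setminus M_l|\le|J|$. Thus $\gamma_\mu\neq0$ for some $\mu\in M_l$.

Now take the coefficients of $1$ and $T$ in the equation for $l$, and use
\[
\kappa(v,q)+\kappa(v',q)=-(1+q^{-n})-\frac{(1-q^{-n})(1-q^{v+v'})}{(1-q^v)(1-q^{v'})}.
\]
We get
\[
\sum_{\mu=x_ix_j\in M_l}\frac{\gamma_\mu a_\mu}{(1-q^{v_i})(1-q^{v_j})}=0 .
\]
This holds identically in $q$, because $q$ is transcendental over the numerators. The pairs $\{v_i,v_j\}$ are distinct and have the same sum, so their maxima are distinct. The nonzero term with the largest maximum $v$ is the only one with a pole at a primitive $v$-th root of unity. This is a contradiction.
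\end{proof}

\begin{proof}[Proof of Proposition \ref{bases}]
For Part 1, take $\phi=0$ and $k=\lfloor(r-c)/2\rfloor$. Every monomial of class $c$ has level $0$ at $k$, with one exception: if $r-c$ is odd, then $k<s$ and $x_{r-k}^2$ has level $1$ at $k$ and $-1$ at $k+1$. The exception is visible only at $k+1$. Let $M$ be our set with the exception removed. Its members visible at $l$ form $M_l$, and the top coefficient of \eqref{sys} at $k$ gives $\sum_M\gamma_\mu=0$. If $|M|=s+1$, apply Lemma \ref{support} with $J=\{1,\dots,s\}$. If $|M|=s$, apply it with $k+1$ deleted from $J$. Either way $\gamma$ vanishes on $M$, and hence everywhere.

For Part 2, we have $c+2l\le n-2$ for all $l\le s$, so all levels are $0$ or $1$. The short monomials have index sums $c$ and $c+n$, and indices at most $r-s$. They therefore have constant levels $0$ and $1$. Let $z_l$ be the number of our monomials with level $0$ at $l$. It is nondecreasing, with $z_0\ge1$ and $z_s\le s+1$. The least $k$ with $z_k\le k+1$ thus has $z_k=k+1$.

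Take $\phi(l)=0,\frac12,1$ for $l<k$, $l=k$, $l>k$ respectively. The $k+1$ monomials of level $0$ at $k$ are visible only at indices $l\le k$, and the other $s-k+1$ only at indices $l>k$. So \eqref{sys} splits into two systems. The top coefficient at $k$ and the bottom coefficient at $k+1$ show that the $\gamma_\mu$ in each group sum to zero. Lemma \ref{support}, with $J=\{1,\dots,k\}$ and $J=\{k+1,\dots,s\}$ respectively, gives $\gamma=0$.

The last assertion follows from $f_2=n(s+2)-(2s+1)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{ss} for $m=2$}
By Lemma \ref{curve}, it suffices to treat $\on{Sym}^2V\to H^0(X,L^2)$. If this point were unstable, its optimal destabilizing flag would be preserved by its stabilizer \cite{K}. The cyclic symmetry acts on the $x_i$ by distinct characters, so the flag would be spanned by subsets of the $x_i$. Hence we need only check \eqref{HMc} for weights on this basis. For that, we find a convex combination $y$ of indicator functions of monomial bases in which all variables have the same total exponent.

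Let $h_c$ be the number of monomials of class $c$. It is $(n+1)/2$ for odd $n$. For even $n$ it is $n/2+1$ or $n/2$, as $c$ is even or odd. Thus $h_c\ge s+1$, and $h_c\ge s+2$ if $c<r-2s$. For $\mu$ of class $c$, set
\[
y^0_\mu=\begin{cases}1&\text{if $\mu$ is short or }h_c=s+1,\\ s/(h_c-2)&\text{otherwise.}\end{cases}
\]
This is invariant under $x_i\mapsto x_{\res{i+1}}$, so it gives all variables the same total exponent. Let $u^c$ be $1/n$ on the squares of class $c$, $2/n$ on the other monomials of class $c$, and $0$ elsewhere. It has sum $1$ and gives each variable total exponent $2/n$. Put
\[
y=y^0-\sum_{c\ge r-2s,\ h_c\ge s+2}u^c .
\]
As $h_c-2<n/2$, we have $0\le y_\mu\le1$. On a class $c\ge r-2s$, the entries of $y$ sum to $s+1$. On any other class they sum to $s+2$, and equal $1$ on the short monomials. A vector in a unit cube with integer sum is a convex combination of vertices with that sum. By Proposition \ref{bases}, $y$ is the required combination. \qed

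\subsection{Raising the degree}
We now prove cases (a) and (b), by keeping track of weights in the base point free pencil trick. Let $(C,L)$ be general, and take a weighted basis with $0=w_0\le\dots\le w_r$. Put $A=\mb C[[t]]$, $S=C\times\on{Spec}A$ and $R_m=H^0(S,L^m)$. For lattices $M,M'$ in a $\mb C((t))$-vector space, let $[M:M']$ be the valuation of the determinant of a map taking $M$ onto $M'$. This is the length of $M/M'$ when $M'\subset M$.

Let $U=\bigoplus At^{w_i}x_i\subset R_1$, and let $U^m\subset R_m$ be the image of $\on{Sym}^mU$. When \eqref{hilb} is surjective, $w(m)=[R_m:U^m]$. The base ideal $I$ of $U$ on $S$ has finite colength. Let $e$ be its multiplicity, which is the length of the zero scheme $Z$ of two general elements $x,y\in U$. The next estimate follows Mumford \cite{M}.

\begin{lem}\label{chow}
We have $e\le2d\bar w$. If $s\ge2$, then $e\le\frac{26}{27}\cdot2d\bar w$.
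\end{lem}
\begin{proof}
Let $d_k$ be the degree of the base divisor of $x_0,\dots,x_k$, and $d_k(p)$ its multiplicity at $p$. The Brill--Noether theorem gives $d_k\le(r-k)(1+\frac s{k+1})$. If $z$ is a local parameter at $p$, then $I$ contains each $t^{w_k}z^{d_k(p)}$ there. The multiplicity of a monomial ideal is twice the area under its Newton polygon, so
\[
e\le\sum_{k=0}^{r-1}(w_{k+1}-w_k)(d_k+d_{k+1}).
\]
We have $(d_k+d_{k+1})/(r-k)\le s+1+\frac{r-1}r(1+\frac s2)$; for $k\ge1$ the left side is even at most $s+2$. Since $\sum(w_{k+1}-w_k)(r-k)=n\bar w$,
\[
e\le2d\bar w\cdot\frac{r+1}{2r}\Bigl(1+\frac{(r-1)(s+2)}{2r(s+1)}\Bigr).
\]
The factor after $2d\bar w$ is at most $\frac{(r+1)(7r-3)}{8r^2}\le1$. For $s\ge2$ it is at most $\frac{(r+1)(5r-2)}{6r^2}\le\frac{26}{27}$.
\end{proof}

Let $u(m)$ be the colength of the image of $U^m$ in the free module $R_m/xR_{m-1}$. Put $J_m=H^0(\mc I_Z\otimes L^m)$, and consider the Koszul sequences
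\begin{equation}\label{kos}
0\to L^{m-2}\to(L^{m-1})^{\oplus2}\to\mc I_Z\otimes L^m\to0 .
\end{equation}
As $H^1(L^j)=0$ for $j\ge2$, we have $[R_m:J_m]=e$ for $m\ge3$, and $J_m=xR_{m-1}+yR_{m-1}$ for $m\ge4$. Also, multiplication by $y$ embeds $R_{m-1}/xR_{m-2}$ in $R_m/xR_{m-1}$. Since $U^m$ contains $xU^{m-1}$ and $yU^{m-1}$, for $m>m_0$ we get
\begin{equation}\label{step}
w(m)\le w(m-1)+u(m),\qquad\text{and}\qquad u(m)\le u(m-1)+e\quad\text{if }m\ge4.
\end{equation}

\begin{lem}\label{three}
If $r\ge4$ and $s\le r/2$, then $u(3)\le(f_2+3d)\bar w$.
\end{lem}
\begin{proof}
Let $S'\to S$ be a sequence of point blowups on which $U$ generates a line bundle $L'$. The general sections $x,y$ generate $L'$, and $x$ vanishes on no component of the special fiber. Put $\Lambda=H^0(S',L')$ and $P=[R_1:\Lambda]\le w(1)=n\bar w$. The lattice $\Lambda$ consists of the sections lying in the integral closure of $I$. It is invariant under rescaling $t$, so it also comes from a weighted basis, and its base ideal has multiplicity $e$. Lemma \ref{chow} applied to $\Lambda$ gives
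\begin{equation}\label{eP}
e\le 2dP/n .
\end{equation}
A section of $L'^2$ divisible by $x$ on the generic fiber lies in $x\Lambda$. Hence
\begin{equation}\label{u2}
u(2)\le w(2)-P .
\end{equation}

Let $H=H^1(S,L)$, which is free of rank $s$. By the Gieseker--Petri theorem, cup product identifies $H^1(\mc O_S)$ with $\on{Hom}(R_1,H)$. Put $Q=R_1/(Ax+Ay)$, and let $\tau$ be the length of its torsion. Then \eqref{kos} gives exact sequences
\begin{gather*}
0\to xR_1+yR_1\to J_2\xrightarrow{\partial}\on{Hom}(Q,H)\to0,\\
0\to xR_2+yR_2\to J_3\xrightarrow{\partial}H\to0,
\end{gather*}
and $H^1(\mc I_Z\otimes L^2)\cong\on{Ext}^1(Q,H)$. In particular $[R_2:J_2]=e-s\tau$.

Extend the maps $\partial$ over $\mb C((t))$. They satisfy $\partial(zF)=\partial(F)(z)$ for $z\in R_1$ and $F\in R_2$. So, with $H'=\partial(U^3)$ and $\bar U=U/(Ax+Ay)$, we have $\partial(U^2)\subset\on{Hom}(\bar U,H')$. As $U^2$ has full rank, so do $H'$ and $U^3$. Put $v=[H:H']$. The second sequence, taken modulo $x$, gives
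\begin{equation}\label{u3}
u(3)\le u(2)+e+v .
\end{equation}

We bound $v$ with the first sequence. The lattice $\bar U$ has rank $r-1$ and colength $w(1)-\tau$ in $Q$ modulo torsion. Therefore
\[
[\partial J_2:\partial U^2]\ge(r-1)v-s(w(1)-\tau).
\]
The Koszul sequence on $S'$ embeds $H^0(L'^2)/(x\Lambda+y\Lambda)$ in the free module $H^1(\mc O_{S'})=H^1(\mc O_S)$. So $U^2\cap\ker\partial$ lies in $x\Lambda+y\Lambda$, which has colength $2P$ in $xR_1+yR_1$. Adding these contributions to $[R_2:J_2]$ gives
\begin{equation}\label{vb}
w(2)\ge e+2P+(r-1)v-sw(1).
\end{equation}

By \eqref{u2}, \eqref{u3} and \eqref{vb}, and then \eqref{eP},
\begin{align*}
(r-1)u(3)&\le rw(2)+sw(1)+(r-2)e-nP\\
&\le rw(2)+sw(1)+\bigl(2d(r-2)-n^2\bigr)P/n .
\end{align*}
For $r\ge4$ we have $2d(r-2)\ge4r(r-2)\ge n^2$. Using $P\le n\bar w$, and $w(2)\le2f_2\bar w$ from the case $m=2$, we obtain
\[
(r-1)u(3)\le\bigl(2rf_2+g+2d(r-2)-n^2\bigr)\bar w=(r-1)(f_2+3d)\bar w .
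\]
The last equality holds because $f_2=d+n-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}(a)]
If $r=3$, then $C$ is a general canonical curve of genus $4$, and all its Hilbert points are semistable by \cite{AFS}. Otherwise, Lemmas \ref{chow} and \ref{three} and \eqref{step} give, for $m\ge3$,
\[
u(m)\le\bigl(f_2+(2m-3)d\bigr)\bar w=\bigl(mf_m-(m-1)f_{m-1}\bigr)\bar w .
\]
Now \eqref{HMc} follows from \eqref{step} by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}(b)]
By (a) we may assume $s>r/2$, so $k=m_0-2\ge1$. The total weight of all monomials bounds $w(m_0)$. By the minimality of $m_0$,
\[
w(m_0)\le(m_0+r)\binom{r+m_0-1}{r}\bar w\le(m_0+r)f_{m_0-1}\bar w .
\]
Since $f_{m_0-1}\le kd+r$, $m_0+r\le k(r+3)$ and $r(r+3)\le2d$, this gives $w(m_0)/k\le(m_0+r+2)d\bar w$.

Let $\Gamma_1,\dots,\Gamma_k\subset S$ be the divisors of general elements of $U$. As $H^1(L^2)=0$, the module $R_{m_0}$ surjects onto the sections of $L^{m_0}$ on $\sum\Gamma_i$. These have colength $\binom k2e$ in $\bigoplus H^0(\Gamma_i,L^{m_0})$. The $k$ corresponding values of $u(m_0)$ thus sum to at most $w(m_0)+\binom k2e$. Taking $x$ to define the best $\Gamma_i$, we have $u(m_0)\le w(m_0)/k+(k-1)e/2$. For $m=m_0+j$, summing \eqref{step} and using Lemma \ref{chow} gives
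\[
w(m)\le(m-2)\Bigl(\frac{w(m_0)}k+\frac{je}2\Bigr)\le(m-2)\Bigl(m_0+r+2+\frac{26}{27}j\Bigr)d\bar w .
\]
If $j\ge27(r+2)$, this is at most $m(m-2)d\bar w\le mf_m\bar w$.
\end{proof}

\subsection{Curves of large genus}
For case (c), we show that a general curve of large genus lies on no unstable hypersurface of degree close to $m_0$. Fix $h\ge1$. In affine coordinates $z_1,\dots,z_\nu$ on $\mb P^\nu$, the ideals $(z_1^h,z_2,\dots,z_\nu)$ and $(z_2^h,z_3,\dots,z_\nu)$ define subschemes whose projective translates we call \emph{$h$-points} and \emph{$h$-lines}. Below, $J$ is a space of forms of a single degree, and all estimates are uniform in $J$ and in that degree.

\begin{lem}\label{gin}
Let $\nu\ge2$. A general $h$-point of $\mb P^\nu$ imposes $h$ conditions on $J$ if $\dim J>h^\nu$. A general $h$-line imposes at least $(1-o(1))\,h\,(\nu!\dim J)^{1/\nu}$ conditions as $\dim J\to\infty$.
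\end{lem}
\begin{proof}
A generic initial space of $J$ is Borel-fixed \cite[\S15.9]{E}. After dehomogenizing, it is spanned by a set $B$ of monomials that is closed under taking divisors and under replacing a factor $z_j$ by $z_i$ with $i<j$. By semicontinuity, a general translate of a monomial subscheme imposes at least as many conditions as $B$ has elements outside its ideal. If $|B|>h^\nu$, then $B$ contains a monomial of degree at least $h$, and hence $1,z_1,\dots,z_1^{h-1}$. This proves the first claim.

Let $\varrho$ be the number of monomials $z_1^iz_2^j\in B$ with $j<h$. At most $h^{\nu-1}\varrho$ elements of $B$ have degree less than $h$ in $z_2,\dots,z_\nu$. Any other element, of total degree $k$, forces $z_1^iz_2^j\in B$ for all $j<h$ and $i\le k-h$, so $k\le\varrho/h+h$. Thus $|B|\le h^{\nu-1}\varrho+(\varrho/h+h+\nu)^\nu/\nu!$, which gives the second claim.
\end{proof}

The next lemma uses the Horace method \cite{H}. Put $\nu=r-1$, fix $0<\tau<1$, and set
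\[
\Phi(k)=(1-\tau)\frac\nu r(r!)^{1/\nu}(hk)^{r/\nu}.
\]

\begin{lem}\label{horace}
There is $k_0=k_0(r,h,\tau)$ such that, if $\dim J\le\Phi(k)-\Phi(k_0)$, no nonzero element of $J$ vanishes on $k$ general $h$-lines in $\mb P^r$.
\end{lem}
\begin{proof}
We induct on $\dim J$. If $J\ne0$, then $k>k_0$, so we may use estimates valid for large $k$. Choose a hyperplane $H$ with $a=\dim J|_H>0$. Let $\ell$ be the least number of general $h$-lines in $H$ that cut $J|_H$ down to dimension at most $a_0=(1-\tau)hk$. We claim that $\ell=o(k)$ and $a\ge\ell\,\Phi'(k)$.

We may assume $\ell\ge1$, so $a>a_0$. Put $p=1-1/\nu$. By Lemma \ref{gin} and concavity, each of the first $\ell-1$ lines lowers the $p$-th power of the dimension by at least $(1-o(1))ph(\nu!)^{1/\nu}$. The maximum of $(y^p-1)/y$ for $y>0$ is $p\nu^{-1/(\nu-1)}\le pr^{-1/\nu}$. Hence
\[
(1-o(1))(\ell-1)ph(\nu!)^{1/\nu}\le a^p-a_0^p\le pa(ra_0)^{-1/\nu}.
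\]
As $a=O(k^{r/\nu})$, the first inequality gives $\ell=o(k)$. As $a_0^{1/\nu}=o(a)$, the two together give $a\ge(1-o(1))\ell h(r!a_0)^{1/\nu}\ge\ell\,\Phi'(k)$. This proves the claim.

Place $\ell$ of the $h$-lines in $H$ as above, and leave the other $k-\ell$ general. The latter meet $H$ in general $h$-points. Since $k-\ell>a_0/h+h^\nu+1$, Lemma \ref{gin} shows that an element of $J$ vanishing on the whole configuration vanishes on $H$. Its quotient by the equation of $H$ vanishes on the $k-\ell$ general $h$-lines. This quotient lies in a fixed space of dimension
\[
\dim J-a\le\Phi(k)-\ell\,\Phi'(k)-\Phi(k_0)\le\Phi(k-\ell)-\Phi(k_0),
\]
so it is zero by induction. Semicontinuity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}(c)]
Fix $r$ and let $s\to\infty$. By (b) we may assume $m=m_0+O(1)$. The definition of $m_0$ then gives $m^\nu\sim r!\,d$ and $\binom{r+m}m\sim(r!)^{1/\nu}d^{r/\nu}$.

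For a weighted basis, let $J$ be the span of the degree $m$ monomials of weight less than $m\bar w$. It depends only on the weights and the associated flag, and the unstable forms are the elements of such spaces. By Gr\"unbaum's inequality \cite{G}, a half-space bounded by a hyperplane through the centroid of an $r$-simplex contains at most the fraction $1-(\frac r{r+1})^r<0.64$ of its volume. So, uniformly in the weights,
\begin{equation}\label{grun}
\dim J\le(0.64+o(1))(r!)^{1/\nu}d^{r/\nu}.
\end{equation}

We build a degenerate curve as in \cite{S}. Start with a rational normal curve $X_0$ and attach $s$ more in succession, each at $r+2$ smooth points of the nodal curve already built. This gives a map $\varphi\colon X\to\mb P^r$ of degree $d$ and genus $g$. On each component $\varphi^*T_{\mb P^r}$ is $\mc O_{\mb P^1}(r+1)^{\oplus r}$, so $H^1(\varphi^*T_{\mb P^r})=0$ by induction. Thus $\varphi$ deforms to a $\mathfrak g^r_d$ on a general curve.

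Fix a chain $Y$ of $p$ distinct rational normal curves, consecutive ones attached at $r+2$ points, and put $h=rp$. We can include a general translate of $Y$ in $X$ using $p+r+2$ components. To do so, choose $r+2$ points on its first component. Through each of them pass a rational normal curve attached to $X_0$ at $r+2$ general points; this is possible since any $r+3$ points in linear general position lie on a rational normal curve. Then attach the translate at the chosen points. So $\varphi(X)$ can contain $k'=\lfloor s/(p+r+2)\rfloor$ translates $g_iY$, with the $g_i\in PGL_n$ jointly generic over a countable field of definition of $Y$.

Suppose a nonzero element of some $J$ vanishes on $\varphi(X)$. The transcendence degree of the flag of $J$ over $g_1,\dots,g_i$ can drop for at most $\binom n2$ values of $i$. For every other $i$, the element $g_i$ is generic over the flag and $g_1,\dots,g_{i-1}$. Hence $k=k'-\binom n2$ of the translates are jointly generic with respect to $J$.

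Translates of $Y$ specialize, by projection, to a scheme containing a plane curve of degree $h$, and then to one containing an $h$-line. So a nonzero element of $J$ vanishes on $k$ general $h$-lines. But $hk/d\to p/(p+r+2)$ and $\nu/r\ge2/3>0.64$. If $p$ is fixed large and $\tau$ small, then \eqref{grun} contradicts Lemma \ref{horace} for large $s$.

Thus $\varphi(X)$ lies on no unstable hypersurface of degree $m$. The unstable forms are a closed cone, so the same holds for a general curve. For any weighted basis, order the monomials compatibly with weight. Every initial monomial of the kernel of \eqref{hilb} then has weight at least $m\bar w$. The remaining monomials form a basis of $H^0(L^m)$ of weight at most $mf_m\bar w$, which is \eqref{HMc}.
\end{proof}

\section{Application to slopes of $\Mg$}
\subsection{Setup}
We use Khosla's space of limit $\mathfrak g^r_d$'s over the tree-like curves in $\overline{\mc M}_{g,1}$ \cite[\S2]{Kh}. Let $\mc G$ be the normalization of its dominant component, $\eta$ the map to $\overline{\mc M}_{g,1}$, and $N=\deg\eta$. We discard subsets of codimension two in the base. We may then assume that $\eta$ is finite, that the universal curve $\pi$ has at most one node in each fiber, and that the universal sheaf $\mc L$ is a line bundle.

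The bundle $\mc L$ is trivial along the marked section and has degree $0$ on an unmarked component. The marked aspect of the series is a rank $n$ bundle $\mc V\subset\pi_*\mc L$. Set
\[
\alpha=\pi_*(c_1(\mc L)^2),\qquad\beta=\pi_*(c_1(\mc L)c_1(\omega_\pi)),\qquad\gamma=c_1(\mc V).
\]
For $1\le j\le g-1$, let $\delta_j'$ be the boundary class whose \emph{unmarked} component has genus $j$.

\begin{thm}[{\cite[Theorem 2.11]{Kh}}]\label{khosla}
With $\xi=3(g-1)+\frac{(r-1)(g+r+1)(3g-2d+r-3)}{g-d+2r+1}$, we have
\begin{align*}
\tfrac{6(g-1)(g-2)}{dN}\eta_*\alpha={}&6(gd-2g^2+8d-8g+4)\lambda+(2g^2-gd+3g-4d-2)\delta_0\\
&-6d(g-2)\psi+6\textstyle\sum_j j\bigl(d(g-2)+2(g-j)(g-d)\bigr)\delta_j',\\
\tfrac{2(g-1)}{dN}\eta_*\beta={}&12\lambda-\delta_0-2(g-1)\psi+4\textstyle\sum_jj(j-1)\delta_j',\\
\tfrac{2(g-1)(g-2)}N\eta_*\gamma={}&\bigl(5r(r+2)-(g+3)\xi\bigr)\lambda+\tfrac16\bigl((g+1)\xi-3r(r+2)\bigr)\delta_0\\
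&-dn(g-2)\psi+\textstyle\sum_jj\bigl((g-j)\xi+(j-2)r(r+2)\bigr)\delta_j' .
\end{align*}
\end{thm}

\subsection{Computation}
Assume $s\le r/2$, so that $d\ge g$. Substituting from Theorem \ref{khosla} gives
\begin{equation}\label{class}
\frac1N\eta_*\bigl(n(2\alpha-\beta+\lambda)-2f_2\gamma\bigr)=a\lambda-b\delta_0-\sum_jB(j)\delta_j' ,
\end{equation}
where $b$ is as in the introduction and
\begin{equation}\label{ab}
(g+1)a=(6g+18)b-\theta .
\end{equation}
These values of $a$ and $b$ are those of \cite[Appendix A]{T} for $m=2$. The same formulas show that $B(j)/j$ is a linear polynomial in $j$, with
\begin{equation}\label{B}
B(1)=12b-a+n,\qquad\frac{B(g)}g=\frac{f_2r(r+2)-2nd(d-g+1)}{g-1}=-r(r-2s).
\end{equation}
The other coefficients were omitted in \cite{T} because the cohomology of $\mc L^2$ jumps over reducible curves. It is enough to bound the jump.

\begin{lem}\label{jump}
The divisor of the torsion sheaf $R^1\pi_*\mc L^2$ is at most $\sum_j\binom{j+1}2\eta^*\delta_j'$.
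\end{lem}
\begin{proof}
The sheaf vanishes over irreducible curves, since $2d>2g-2$. Localize at a generic point of $\eta^*\delta_j'$. Let $(Y,p)$ be the unmarked component with its node, a general pointed curve of genus $j$, and put $M=\mc L^2|_Y$. The unmarked components over the scheme $\eta^*\delta_j'$ form a Cartier divisor $\mc Y$ in the universal curve, flat over that scheme.

The bundle $\mc L^2(-2j\mc Y)$ has degrees $2j$ and $2d-2j\ge2(g-j)$ on the two components, so its $R^1\pi_*$ vanishes. Filtering by multiples of $\mc Y$ bounds the length of $R^1\pi_*\mc L^2$ by the multiplicity of $\eta^*\delta_j'$ times
\[
\sum_{l=0}^{2j-1}h^1(Y,M(lp))=\binom j2+\varpi .
\]
Here $\varpi$ is the ramification weight at $p$ of the $\mathfrak g^{j-1}_{2j-1}$ given by $M((2j-1)p)$, and the equality is Riemann--Roch. On a general pointed curve, the ramification weight of any linear series is at most its Brill--Noether number \cite[Theorem 1.1]{EHk}. So $\varpi\le j$.
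\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{ss}, some nonconstant homogeneous $SL_n$-invariant polynomial in the maximal minors of \eqref{hilb} is nonzero at the generic point of $\mc G$. Its zero divisor $D$ is $GL_n\times GL_{f_m}$-invariant. This proves Part 1.

For Part 2, the value of $s_0$ follows from \eqref{ab}, and we must show $b_j\ge b_0$ for $1\le j\le g/2$. For a map $\on{Sym}^2\mc E\to\mc F$, with $\mc E$ and $\mc F$ of ranks $n$ and $f_2$, the divisor defined by $D$ has class a positive multiple of $nc_1(\mc F)-2f_2c_1(\mc E)$ \cite[Theorem 1.3]{T}. Removing components supported on reducible curves can only increase the $b_j$. If $s=1$, the pushforwards of $\omega$ and $\omega^2$ on $\Mg$ give the class $(7g+6)\lambda-g\sum_{j\ge0}\delta_j$, as in \cite{FR}, and we are done.

If $s\ge2$, take $\mc E=\mc V$ and $\mc F=\pi_*\mc L^2$, which is locally free in codimension one. By Grothendieck--Riemann--Roch, $c_1(\mc F)=2\alpha-\beta+\lambda+c_1(R^1\pi_*\mc L^2)$. Scale the class of $D_{2,r,s}$ so that $b_0=b$. Then \eqref{class}, \eqref{B} and Lemma \ref{jump} give
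\[
b_j\ge B(j)-n\binom{j+1}2=\frac j{g-1}\bigl((g-j)c-(j-1)c'\bigr),
\]
where
\[
c=12b-a,\qquad c'=r(r-2s)+\tfrac12n(g+1).
\]
For $(r,s)\neq(4,2)$, Lemma \ref{ineq} gives $c\ge c'$ and $c\ge5b$. Hence, for $1\le j\le g/2$,
\[
b_j\ge\frac{j(g+1-2j)}{g-1}\,c\ge\frac c2>b .
\]
For $(r,s)=(4,2)$ the bound reads $b_j\ge\frac56j(37-7j)$, which exceeds $b=5$ for $1\le j\le5$.

For Part 3, the lower bound says $\theta\le b$. If $s=1$, then $\theta<0<b=g$. If $s\ge2$, the bound and its equality case are in Lemma \ref{ineq}. Finally, for $r\ge\max(3,2s)$ we have $\theta>0$ exactly when $r<3s$.
\end{proof}

\appendix
\section{Numerical estimates}
\begin{lem}\label{ineq}
Let $2\le s\le r/2$. Then $\theta\le b$, with equality only for $(r,s)=(4,2)$. Moreover $c\ge5b$, and $c\ge c'$ unless $(r,s)=(4,2)$.
\end{lem}
\begin{proof}
For $s=2$ we have $\Pi=4(r+3)(r^2-7)$, so $b=(r+1)(r^2-7)/(2r+1)$. For $s\ge3$ we have $r\ge6$ and $\Pi\ge(r+1)(r+2)(r-3)s^2(s-1)$. With $(g-1)(g-2)<g^2$ and $r+s+1<\frac32(r+2)$, this gives
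\begin{equation}\label{blow}
b>\tfrac19r(r-3)(s^2-1).
\end{equation}
In both cases $b\ge\frac12(r-2)(r+1)$, with equality only for $(4,2)$. On the other hand $\theta$ increases with $s$, and equals $\frac12(r-2)(r+1)$ at $s=r/2$. This proves the first claim.

Next, $-\theta\le r^2-6r+3<2b$, so \eqref{ab} gives $a\le7b$ when $g\ge13$. In the remaining cases $g=10,12$, the ratio $a/b$ is $7$ and $\frac{373}{54}$. Thus $c\ge5b$.

For $s=2$ we find $c=3r^2-2r-15$ and $c-c'=r^2-\frac12(r+33)$, which is positive for $r\ge5$. For $s\ge3$, by \eqref{blow} it suffices to show
\[
\tfrac59r(r-3)(s^2-1)-r(r-2s)-\tfrac12(r+1)\bigl((r+1)s+1\bigr)\ge0 .
\]
The left side increases with $s\ge3$. At $s=3$ it equals $(35r^2-195r-36)/18$, which is positive for $r\ge6$.
\end{proof}

\end{document}
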